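\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Curvature operators and a sharp Weitzenb\"ock estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
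We bound the curvature term of the Hodge Laplacian from below by twice the sum of the negative eigenvalues of the curvature operator $R$, minus an explicit defect that vanishes if the Ricci contraction of $|R|$ is a multiple of the metric. The factor $2$ is optimal, and is the one conjectured by Wink. It follows that his algebraic conjecture holds for every form, in all degrees and dimensions, up to a traceless symmetric $2$-tensor. We do not remove the defect in general, so the conjecture itself is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

A closed Riemannian manifold $M^n$ with positive curvature operator $R$ has Betti numbers $b_p(M)=0$ for $0<p<n$, by a theorem of Meyer~\cite{meyer}. The reason is that the Hodge Laplacian on $p$-forms can be written as
\begin{equation}\label{eq:weitz}
\Delta=\nabla^*\nabla+K_p(R),
\end{equation}
where $K_p(R)$ is an endomorphism that depends linearly on $R$ and is positive if $R$ is. Petersen and Wink~\cite{pw} showed that, for $p\leq \frac n2$, it is enough that $R$ be $(n-p)$-positive. Writing $R=R_+-R_-$ for the decomposition of $R$ into positive and negative parts, their estimate amounts to
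\begin{equation}\label{eq:pw}
K_p(R)\succeq-\min\{p,n-p\}\,\tr R_-\,\Id .
\end{equation}

This inequality makes no use of the first Bianchi identity. Exploiting that identity, Wink~\cite{wink} recently lowered the factor $p$ in \eqref{eq:pw} to $p-\varepsilon$ for $3\leq p\leq\frac n2$, and to $2$ if $(p,n)=(3,6)$. He conjectured that the factor $2$ is valid in all degrees and dimensions, and hence that $b_p(M)=0$ whenever $R$ is $\frac{p(n-p)}2$-positive.

In this paper, we obtain the factor $2$ in all degrees and dimensions, at the cost of an additive error that measures how unevenly the size of $R$ is distributed among the directions of $TM$. This falls short of Wink's conjectures, which we prove only when that error vanishes (Theorems~\ref{thm:A} and \ref{thm:B}), or, for arbitrary forms, on average over directions (Theorem~\ref{thm:C}).

\subsection{\texorpdfstring{The defect $\delta_p(R)$}{The defect}}
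Let $R\colon\wedge^2\R^n\to\wedge^2\R^n$ be an algebraic curvature operator, $n\geq3$. The operator $|R|=R_++R_-$ need not satisfy the Bianchi identity, but it has a Ricci contraction
\[
h=\Ric(|R|),\qquad h_{ik}=\textstyle\sum_j\big\langle |R|(e_i\wedge e_j),e_k\wedge e_j\big\rangle .
\]
Let $\|h\|=(\tr h^2)^{1/2}$, let $\osc h$ be the difference between the largest and smallest eigenvalues of $h$, and set
\begin{equation}\label{eq:defect}
\delta_p(R)=\min\Big\{\tfrac14\big(\sqrt n\,\|h\|-\tr h\big),\ \min\{p,n-p\}\,\osc h\Big\}\geq0.
\end{equation}
We say $R$ is \emph{balanced} if $h$ is a multiple of the identity, that is, if $\delta_p(R)=0$. The first entry in \eqref{eq:defect} vanishes to second order on nonzero balanced operators: it is at most $n\|\mathring h\|^2/(8\tr h)$, where $\mathring h$ is the traceless part of $h$.

Our main result is the following:

\begin{mainthm}\label{thm:A}
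For every algebraic curvature operator $R$ on $\R^n$ and all $0<p<n$,
\[
K_p(R)\succeq-\big(2\tr R_-+\delta_p(R)\big)\Id .
\]
In particular, $K_p(R)\succeq-2\tr R_-\,\Id$ if $R$ is balanced.
\end{mainthm}

The factor $2$ cannot be lowered, even for balanced operators in large dimensions. In every dimension $n=4\ell$, there is a balanced $R$ with a single negative eigenvalue for which equality is attained in the middle degree, see Proposition~\ref{prop:sharp}.

\subsection{Betti numbers}
Denote by $\nu_1\leq\dots\leq\nu_{\binom n2}$ the eigenvalues of $R$, and let
\[
s_k(R)=\nu_1+\dots+\nu_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\,\nu_{\lfloor k\rfloor+1},
\]
so that $R$ is $k$-positive if and only if $s_k(R)>0$.

\begin{mainthm}\label{thm:B}
Let $M^n$ be a closed connected Riemannian manifold, $n\geq3$, and $0<p<n$. Set $k=\frac{p(n-p)}2$ and $\kappa=\nu_{\lfloor k\rfloor+1}$, and suppose that at every point
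\begin{equation}\label{eq:hyp}
s_k(R)\geq\tfrac12\,\delta_p(R-\kappa\Id).
\end{equation}
Then all harmonic $p$-forms are parallel. If \eqref{eq:hyp} is strict at some point, then $b_p(M)=0$.
\end{mainthm}

Thus, the conclusion of \cite[Conj.~B]{wink} holds if $R-\kappa\Id$ is balanced at each point. In the middle degree, $k=\frac{n^2}8$, whereas the results of \cite{pw,wink} require $k$-positivity with $k$ of order $n$. If $M$ is Einstein, then \eqref{eq:hyp} follows from a condition involving only the smallest $\lfloor k\rfloor+1$ eigenvalues of $R$ and their eigenvectors, see Corollary~\ref{cor:einstein}.

\subsection{Wink's algebraic conjecture}
Given $\omega\in\wedge^p\R^n$, let $\cA_\omega$ be the operator on $\wedge^2\R^n\cong\mathfrak{so}(n)$ defined by $\langle\cA_\omega\xi,\zeta\rangle=\langle\xi\cdot\omega,\zeta\cdot\omega\rangle$. Then $\langle K_p(R)\omega,\omega\rangle=\tr(R\cA_\omega)$, and this does not change if one adds to $\cA_\omega$ the operator $\hat\eta$ induced by a $4$-form $\eta$. According to \cite[Conj.~A]{wink}, every unit $\omega$ should admit a $4$-form $\eta$ such that $0\preceq\cA_\omega+\hat\eta\preceq2\Id$.

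For a symmetric $n\times n$ matrix $\sigma$, write $\tilde\sigma(x\wedge y)=\frac12(\sigma x\wedge y+x\wedge\sigma y)$. With no assumptions on the form, we prove:

\begin{mainthm}\label{thm:C}
For every unit $\omega\in\wedge^p\R^n$, there exist a $4$-form $\eta$ and a symmetric matrix $\sigma$ with $\tr\sigma=0$ such that
\[
-\tilde\sigma\preceq\cA_\omega+\hat\eta\preceq2\Id+\tilde\sigma .
\]
\end{mainthm}

The conjecture is that one may take $\sigma=0$. It concerns operators on a space of dimension $\binom n2$, and Theorem~\ref{thm:C} confines any possible failure to a single traceless matrix of size $n$.

\subsection{Key ideas and organization}
The operator $\cA_\omega$ has fixed trace $p(n-p)$, and the method of \cite{pw} combines this with an upper bound for its eigenvalues. As these can be as large as $p$, a bound independent of the degree has to come from elsewhere. Our first step, in Section~\ref{sec:prelim}, is to use the Bianchi identity to trade the action of $\xi\in\mathfrak{so}(n)$ for the exterior and interior products with $\xi$. This gives
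\[
\langle K_p(R)\omega,\omega\rangle=\tr R-\tr(R\,\cP_\omega)
\]
for a nonnegative operator $\cP_\omega$, so it suffices to estimate $\tr(|R|\,\cP_\omega)$ from above.

The second step, in Section~\ref{sec:squares}, is to expand the squared norms of certain cubic expressions in exterior and interior products, with coefficients taken from $|R|$. The terms of degree six cancel, leaving one term of each sign that is quadratic in $|R|$. The positive one depends only on $|R|^2=R^2$, and a second use of the Bianchi identity shows that it is dominated by the negative one.

The cancellation of the terms of degree six is well known in quantum chemistry, where it underlies the $T1$ and $T2$ representability conditions for reduced density matrices~\cite{erdahl,zhao}. Christiansen~\cite{christiansen} used it to bound the Hilbert--Schmidt norm of those matrices. What we add is the choice of coefficients and the identity in Proposition~\ref{prop:crossing}.

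Theorems~\ref{thm:A} and \ref{thm:B} are proven in Section~\ref{sec:vanishing}. Theorem~\ref{thm:C} is proven in Section~\ref{sec:duality} by convex duality, as in \cite{wink}. Section~\ref{sec:examples} contains the examples that show sharpness, and one that explains why this method cannot dispense with the defect.

\section{Preliminaries}\label{sec:prelim}

Throughout, $V=\R^n$ has orthonormal basis $e_1,\dots,e_n$, and forms are identified with multivectors.

\subsection{Curvature operators}
We identify $\xi=\sum_{i<j}\xi_{ij}\,e_i\wedge e_j\in\wedge^2V$ with the skew-symmetric matrix $(\xi_{ij})$, so that $\langle\xi,\zeta\rangle=-\frac12\tr(\xi\zeta)$. A self-adjoint operator $S$ on $\wedge^2V$ can be written as $S=\sum_as_a\,\xi_a\otimes\xi_a$, where $\xi_a=(\xi^a_{ij})$ is an orthonormal eigenbasis. Its components and Ricci contraction are
\[
\textstyle S_{ijkl}=\sum_as_a\,\xi^a_{ij}\xi^a_{kl},\qquad \Ric(S)=-\sum_as_a\,\xi_a^2 .
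\]
For a symmetric matrix $A$, we have $\tilde A\xi=\frac12(A\xi+\xi A)$, hence
\begin{equation}\label{eq:adjoint}
\tr(S\tilde A)=\tfrac12\tr\big(A\Ric(S)\big).
\end{equation}
In particular, $\tr\Ric(S)=2\tr S$.

An operator $R=\sum_a\nu_a\,\xi_a\otimes\xi_a$ is an \emph{algebraic curvature operator} if it satisfies $R_{ijkl}+R_{iklj}+R_{iljk}=0$. Equivalently, $\tr(R\hat\eta)=0$ for all $4$-forms $\eta$, that is,
\begin{equation}\label{eq:bianchi1}
\textstyle\sum_a\nu_a\,\xi_a\wedge\xi_a=0 .
\end{equation}
In this case, $R_{ijkl}-R_{ilkj}=R_{ikjl}$, so $\sum_{j,l}R_{ijkl}\zeta_{jl}=\frac12\sum_{j,l}R_{ikjl}\zeta_{jl}$ for all $\zeta\in\wedge^2V$. In matrix notation, this reads
\begin{equation}\label{eq:bianchi2}
\textstyle\sum_a\nu_a\,\xi_a\,\zeta\,\xi_a=-R(\zeta).
\end{equation}

\subsection{Exterior and interior products}
On $\wedge^*V$, let $c_i=e_i\wedge\cdot$ and let $d_i=c_i^*$ be the contraction with $e_i$. Then $c_id_j+d_jc_i=\delta_{ij}$, while the $c_i$ anticommute among themselves, as do the $d_i$. For $\xi\in\wedge^2V$ and any $n\times n$ matrix $B$, set
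\[
\textstyle\varepsilon(\xi)=\frac12\sum\limits_{i,j}\xi_{ij}c_ic_j,\qquad
\iota(\xi)=\frac12\sum\limits_{i,j}\xi_{ij}d_jd_i,\qquad
N(B)=\sum\limits_{i,j}B_{ij}c_id_j-\frac12\tr B .
\]
Thus, $\varepsilon(\xi)=\xi\wedge\cdot$, $\iota(\xi)=\varepsilon(\xi)^*$, and $N(B)^*=N(B^T)$. Up to the constant term, $N(B)$ is the extension of $B$ to $\wedge^*V$ as a derivation. In particular, $\xi\mapsto N(\xi)$ is the action of $\mathfrak{so}(n)$ on forms.

\begin{lemma}\label{lem:comm}
For all $\xi,\zeta\in\wedge^2V$ and all matrices $B$,
\begin{enumerate}[\rm (i)]
\item $[\iota(\xi),\varepsilon(\zeta)]=N(\zeta\xi)$;
\item $[N(B),\varepsilon(\xi)]=\varepsilon(B\xi+\xi B^T)$ and $[\iota(\xi),N(B)]=\iota(B^T\xi+\xi B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $[d_i,\varepsilon(\zeta)]=\sum_k\zeta_{ik}c_k$, we have
\[
\textstyle[\iota(\xi),\varepsilon(\zeta)]=\frac12\sum\limits_{i,j,k}\xi_{ij}\big(\zeta_{ik}\,d_jc_k+\zeta_{jk}\,c_kd_i\big)
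=\langle\xi,\zeta\rangle+\sum\limits_{k,j}(\zeta\xi)_{kj}\,c_kd_j,
\]
which is (i). The first formula in (ii) holds because the derivation induced by $B$ maps $\xi$ to $B\xi+\xi B^T$. The second follows by taking adjoints.
\end{proof}

Given $\omega\in\wedge^pV$, we define a nonnegative operator $\cP_\omega$ on $\wedge^2V$ by
\[
\langle\cP_\omega\xi,\zeta\rangle=\langle\varepsilon(\xi)\omega,\varepsilon(\zeta)\omega\rangle+\langle\iota(\xi)\omega,\iota(\zeta)\omega\rangle .
\]
Once an eigenbasis $\xi_a$ is fixed, we abbreviate $\varepsilon_a=\varepsilon(\xi_a)$ and $\iota_a=\iota(\xi_a)$.

\subsection{Weitzenb\"ock formula}
The curvature term in \eqref{eq:weitz} is the restriction to $\wedge^pV$ of
\begin{equation}\label{eq:K}
\textstyle K(R)=-\sum_a\nu_a\,N(\xi_a)^2,
\end{equation}
see \cite[Ch.~9]{petersen}. Recall that $K_p(\Id)=p(n-p)\Id$, and that the Hodge star conjugates $K_p(R)$ to $K_{n-p}(R)$.

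\begin{proposition}\label{prop:KP}
If $R$ is an algebraic curvature operator and $|\omega|=1$, then
\[
\langle K_p(R)\omega,\omega\rangle=\tr R-\tr(R\,\cP_\omega).
\]
\end{proposition}

\begin{proof}
Expanding \eqref{eq:K} and moving all contractions to the right,
\[
\textstyle K(R)=\sum\limits_{i,l}\Ric(R)_{il}\,c_id_l+\sum\limits_{i,j,k,l}R_{ijkl}\,c_ic_kd_jd_l .
\]
As $d_jd_l$ is skew in $j,l$, the Bianchi identity allows us to replace $R_{ijkl}$ with $\frac12R_{ikjl}$. The last sum is then equal to $-2\sum_a\nu_a\varepsilon_a\iota_a$, so
\[
\textstyle K(R)=N(\Ric(R))+\tr R-2\sum_a\nu_a\varepsilon_a\iota_a .
\]
By Lemma~\ref{lem:comm} (i), $N(\Ric(R))=-\sum_a\nu_a[\iota_a,\varepsilon_a]$. Therefore, we have that $K(R)=\tr R-\sum_a\nu_a(\varepsilon_a\iota_a+\iota_a\varepsilon_a)$, as claimed.
\end{proof}

\section{A sum of squares}\label{sec:squares}

In this section, we prove the estimate for $\tr(|R|\,\cP_\omega)$ on which all our results rest (Theorem~\ref{thm:abs}). Fix a unit form $\omega\in\wedge^pV$.

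\subsection{Cubic operators}
Let $S=\sum_as_a\,\xi_a\otimes\xi_a$ be any self-adjoint operator on $\wedge^2V$. Define the symmetric matrix $F=F(S,\omega)$ by requiring that
\begin{equation}\label{eq:F}
\textstyle\tr(FA)=\sum_as_a\big\langle\cP_\omega\xi_a,\,A\xi_a+\xi_aA\big\rangle
\end{equation}
for all symmetric matrices $A$. Note that $\tr F=2\tr(S\,\cP_\omega)$.

\begin{proposition}\label{prop:squares}
The matrix $F$ satisfies
\[
\textstyle\|F\|^2\leq\tr\big(F\Ric(S)\big)+\tr(S^2\cP_\omega)-\sum\limits_{a,b}s_as_b\,\big|N(\xi_a\xi_b)\,\omega\big|^2 .
\]
\end{proposition}

\begin{proof}
Let $x^a_i=\sum_j\xi^a_{ij}c_j$ and $y^a_i=(x^a_i)^*=\sum_j\xi^a_{ij}d_j$, and consider
\[
\textstyle D_i=\sum_as_a\,x_i^a\,\iota_a,\qquad D'_i=-\sum_as_a\,y^a_i\,\varepsilon_a,\qquad 1\leq i\leq n.
\]
We apply Bessel's inequality in the direct sum of $2n$ copies of $\wedge^*V$ to the vectors
\[
\textstyle\Theta=\big(D_i\,\omega,\ D_i'\,\omega\big)_{i},\qquad
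\Psi(A)=\big(\sum_kA_{ik}d_k\,\omega,\ \sum_kA_{ik}c_k\,\omega\big)_i ,
\]
where $A$ is a symmetric matrix. The anticommutation relations give $|\Psi(A)|^2=\|A\|^2$. Moreover,
\[
\textstyle\sum\limits_{i,k}A_{ik}\,c_k\,x^a_i=\varepsilon(A\xi_a+\xi_aA),\qquad
-\sum\limits_{i,k}A_{ik}\,d_k\,y^a_i=\iota(A\xi_a+\xi_aA),
\]
so $\langle\Theta,\Psi(A)\rangle=\tr(FA)$ by \eqref{eq:F}. Choosing $A=F$, we find $\|F\|^2\leq|\Theta|^2$.

It remains to compute $|\Theta|^2$. Since the $\xi_a$ are orthonormal,
\[
\textstyle\sum_iy^a_ix^b_i=\delta_{ab}+N(\xi_b\xi_a),\qquad \sum_ix^b_iy^a_i=\delta_{ab}-N(\xi_b\xi_a).
\]
Writing $N_{ab}=N(\xi_b\xi_a)$, it follows that
\begin{equation}\label{eq:DD}
\textstyle\sum\limits_i\big(D_i^*D_i+D_i'^*D'_i\big)=\sum\limits_as_a^2(\varepsilon_a\iota_a+\iota_a\varepsilon_a)+\sum\limits_{a,b}s_as_b\big(\varepsilon_aN_{ab}\iota_b-\iota_bN_{ab}\varepsilon_a\big).
\end{equation}
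By Lemma~\ref{lem:comm},
\begin{align*}
\varepsilon_aN_{ab}\iota_b-\iota_bN_{ab}\varepsilon_a
&=-N_{ab}[\iota_b,\varepsilon_a]-[N_{ab},\varepsilon_a]\,\iota_b-[\iota_b,N_{ab}]\,\varepsilon_a\\
&=-N_{ab}N_{ab}^*-\varepsilon(\xi_b\xi_a^2+\xi_a^2\xi_b)\,\iota_b-\iota(\xi_a\xi_b^2+\xi_b^2\xi_a)\,\varepsilon_a .
\end{align*}
Multiply by $s_as_b$ and sum. With $\rho=\Ric(S)=-\sum_as_a\xi_a^2$, the last two terms add up to
\[
\textstyle\sum_as_a\big(\varepsilon(\rho\xi_a+\xi_a\rho)\,\iota_a+\iota(\rho\xi_a+\xi_a\rho)\,\varepsilon_a\big).
\]
Evaluating \eqref{eq:DD} on $\omega$, and recalling that $N_{ab}^*=N(\xi_a\xi_b)$, we obtain
\[
\textstyle|\Theta|^2=\tr(S^2\cP_\omega)-\sum\limits_{a,b}s_as_b\,\big|N(\xi_a\xi_b)\,\omega\big|^2+\tr(F\rho).\qedhere
\]
\end{proof}

\subsection{A quadratic consequence of the Bianchi identity}
So far, $S$ was arbitrary. For curvature operators, the second and third terms on the right-hand side in Proposition~\ref{prop:squares} are related as follows:

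\begin{proposition}\label{prop:crossing}
If $R=\sum_a\nu_a\,\xi_a\otimes\xi_a$ is an algebraic curvature operator, then
\begin{equation}\label{eq:crossing}
\textstyle\sum\limits_a\nu_a^2\,(\varepsilon_a\iota_a+\iota_a\varepsilon_a)=\sum\limits_{a,b}\nu_a\nu_b\,N(\xi_a\xi_b)^2 .
\end{equation}
Consequently, $\tr(R^2\cP_\omega)\leq\sum_{a,b}|\nu_a|\,|\nu_b|\,\big|N(\xi_a\xi_b)\,\omega\big|^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:comm}, we have $[\iota_b,\varepsilon_a]=N(\xi_a\xi_b)$ and $[\iota_b,N(\xi_a\xi_b)]=2\,\iota(\xi_b\xi_a\xi_b)$. Hence,
\[
\big[\iota_b,[\iota_b,\varepsilon_a^2]\big]=2N(\xi_a\xi_b)^2+2\,\iota(\xi_b\xi_a\xi_b)\,\varepsilon_a+2\,\varepsilon_a\,\iota(\xi_b\xi_a\xi_b).
\]
Multiply by $\nu_a\nu_b$ and sum over $a$ and $b$. The left-hand side vanishes, because $\sum_a\nu_a\varepsilon_a^2=0$ by \eqref{eq:bianchi1}. On the right-hand side, $\sum_b\nu_b\,\xi_b\xi_a\xi_b=-\nu_a\xi_a$ by \eqref{eq:bianchi2}. This proves \eqref{eq:crossing}.

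Evaluating on $\omega$, we get
\begin{align*}
\tr(R^2\cP_\omega)&=\textstyle\sum\limits_{a,b}\nu_a\nu_b\,\big\langle N(\xi_a\xi_b)\omega,\,N(\xi_b\xi_a)\omega\big\rangle\\
&\leq\textstyle\frac12\sum\limits_{a,b}|\nu_a|\,|\nu_b|\,\Big(\big|N(\xi_a\xi_b)\omega\big|^2+\big|N(\xi_b\xi_a)\omega\big|^2\Big),
\end{align*}
and the two halves of the last sum are equal.
\end{proof}

We are now ready to combine the two propositions.

\begin{theorem}\label{thm:abs}
Let $R$ be an algebraic curvature operator, $h=\Ric(|R|)$, and $F=F(|R|,\omega)$. Then $\|2F-h\|\leq\|h\|$. In particular,
\begin{equation}\label{eq:abs}
\tr\big(|R|\,\cP_\omega\big)\leq\tfrac14\big(\tr h+\sqrt n\,\|h\|\big).
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:squares} to $S=|R|$, so that $s_a=|\nu_a|$ and $S^2=R^2$. By Proposition~\ref{prop:crossing}, we obtain $\|F\|^2\leq\tr(Fh)$, which is equivalent to $\|2F-h\|\leq\|h\|$. Thus,
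\[
4\tr\big(|R|\,\cP_\omega\big)-\tr h=\tr(2F-h)\leq\sqrt n\,\|2F-h\|\leq\sqrt n\,\|h\|.\qedhere
\]
\end{proof}

\section{Vanishing theorems}\label{sec:vanishing}

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:A}}{Proof of Theorem A}}
Let $\omega\in\wedge^pV$ be a unit form. As $\cP_\omega\succeq0$, we have $\tr(R\,\cP_\omega)\leq\tr(|R|\,\cP_\omega)$. Since $\tr h=2\tr|R|$, Proposition~\ref{prop:KP} and \eqref{eq:abs} yield
\begin{equation}\label{eq:first}
\begin{aligned}
\langle K_p(R)\omega,\omega\rangle&\geq\tr R-\tr|R|-\tfrac14\big(\sqrt n\,\|h\|-\tr h\big)\\
&=-2\tr R_--\tfrac14\big(\sqrt n\,\|h\|-\tr h\big).
\end{aligned}
\end{equation}
This accounts for the first entry in \eqref{eq:defect}.

For the second, we may assume that $R\neq0$ and, by Hodge duality, that $p\leq\frac n2$. The idea is to extend $R$ to a balanced operator on a larger space. Choose the $e_i$ to be eigenvectors of $h$, with eigenvalues $h_i$. Let $\lambda=\max_ih_i>0$ and $\alpha_i=\lambda-h_i\in[0,\osc h]$. Take $m\geq2$ so large that
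\[
\textstyle\beta=\frac1{m-1}\Big(\lambda-\frac1m\sum_i\alpha_i\Big)\geq0,
\]
and let $W$ be a Euclidean space with orthonormal basis $w_1,\dots,w_m$. Define $R'$ on $\wedge^2(V\oplus W)$ by
\[
R'|_{\wedge^2V}=R,\qquad R'(e_i\wedge w_j)=\tfrac{\alpha_i}m\,e_i\wedge w_j,\qquad R'|_{\wedge^2W}=\beta\Id .
\]
The added eigenvectors are decomposable, so $R'$ satisfies \eqref{eq:bianchi1}. The added eigenvalues are nonnegative, so $\tr R'_-=\tr R_-$. By construction, $\Ric(|R'|)=\lambda\Id$.

Regard $\omega$ as a form on $V\oplus W$. It is annihilated by $\mathfrak{so}(W)$, and we have $|N(e_i\wedge w_j)\omega|=|d_i\omega|$. Applying \eqref{eq:first} to $R'$ gives
\[
\textstyle-2\tr R_-\leq\langle K_p(R')\omega,\omega\rangle=\langle K_p(R)\omega,\omega\rangle+\sum_i\alpha_i\,|d_i\omega|^2 .
\]
As $\sum_i|d_i\omega|^2=p$, the last sum is at most $p\,\osc h$. \qed

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:B}}{Proof of Theorem B}}
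As in \cite{pw} and \cite[Thm.~E]{bg}, we compare each eigenvalue with $\kappa=\nu_{\lfloor k\rfloor+1}$. Note that
\[
\textstyle\tr(R-\kappa\Id)_-=\sum\limits_{a\leq\lfloor k\rfloor}(\kappa-\nu_a)=k\kappa-s_k(R).
\]
Since $K_p(\Id)=2k\Id$, Theorem~\ref{thm:A} applied to $R-\kappa\Id$ gives
\[
K_p(R)=K_p(R-\kappa\Id)+2k\kappa\Id\succeq\big(2s_k(R)-\delta_p(R-\kappa\Id)\big)\Id\succeq0 .
\]
If $\omega$ is a harmonic $p$-form, then $\int_M|\nabla\omega|^2+\langle K_p(R)\omega,\omega\rangle=0$ by \eqref{eq:weitz}. Hence $\omega$ is parallel and $\langle K_p(R)\omega,\omega\rangle\equiv0$. If \eqref{eq:hyp} is strict at some point, then $\omega$ vanishes at that point, and therefore everywhere. \qed

\begin{corollary}\label{cor:einstein}
Let $M^n$ be a closed connected Einstein manifold, $1\leq p\leq\frac n2$, $k=\frac{p(n-p)}2$, and
\[
\textstyle T=\sum\limits_{a\leq\lfloor k\rfloor}\big(\nu_{\lfloor k\rfloor+1}-\nu_a\big)\,\xi_a\otimes\xi_a .
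\]
If $s_k(R)>p\,\osc\Ric(T)$ at every point, then $b_p(M)=b_{n-p}(M)=0$.
\end{corollary}

\begin{proof}
We have $|R-\kappa\Id|=R-\kappa\Id+2T$, and $\Ric(R-\kappa\Id)$ is a multiple of the identity. Thus, $\delta_p(R-\kappa\Id)=\delta_{n-p}(R-\kappa\Id)\leq2p\,\osc\Ric(T)$, and Theorem~\ref{thm:B} applies in degrees $p$ and $n-p$.
\end{proof}

\section{Duality}\label{sec:duality}

In order to dualize Theorem~\ref{thm:abs}, we need a version of it in which $|R|$ is replaced by an arbitrary operator dominating both $R$ and $-R$.

\begin{proposition}\label{prop:dominated}
Let $S_+,S_-\succeq0$ be operators on $\wedge^2V$ such that $R=S_+-S_-$ is an algebraic curvature operator and $\Ric(S_++S_-)=r\Id$. Then $K_p(R)\succeq-2\tr S_-\,\Id$.
\end{proposition}

\begin{proof}
Let $S=S_++S_-$, so $\tr S=\frac{nr}2$, and let $h=\Ric(|R|)$. We claim that $\|h\|\leq r\sqrt n$. Since $-S\preceq R\preceq S$, we can write $R=S^{1/2}CS^{1/2}$, where $C$ has operator norm at most $1$. We can also write $|R|=UR$, with $U$ orthogonal. By the Cauchy--Schwarz inequality for the Hilbert--Schmidt inner product,
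\[
\tfrac12\|h\|^2=\tr\big(|R|\,\tilde h\big)=\tr\big(US^{1/2}C\cdot S^{1/2}\tilde h\big)\leq(\tr S)^{1/2}\,\big(\tr(S\tilde h^2)\big)^{1/2}.
\]
The operators $\tilde h^2$ and $\widetilde{h^2}$ are simultaneously diagonal, with eigenvalues $\frac14(h_i+h_j)^2$ and $\frac12(h_i^2+h_j^2)$ respectively, so $\tilde h^2\preceq\widetilde{h^2}$. By \eqref{eq:adjoint}, it follows that $\tr(S\tilde h^2)\leq\frac r2\|h\|^2$, which proves the claim.

Hence, $\tr h\leq\sqrt n\,\|h\|\leq nr$, and \eqref{eq:abs} gives $\tr(R\,\cP_\omega)\leq\frac{nr}2=\tr S$ for every unit form $\omega$. By Proposition~\ref{prop:KP}, $\langle K_p(R)\omega,\omega\rangle\geq\tr R-\tr S=-2\tr S_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Fix $t>0$, and consider the affine subspace of pairs of self-adjoint operators on $\wedge^2V$ given by
\[
(X,Y)=\big(\cA_\omega+\hat\eta+\tilde\sigma+t\Id,\ \ 2\Id-\cA_\omega-\hat\eta+\tilde\sigma+t\Id\big),
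\]
where $\eta$ ranges over $4$-forms and $\sigma$ over traceless symmetric matrices. We claim that it contains a pair with $X\succ0$ and $Y\succ0$.

Otherwise, by the separation theorem, there exist $S_+,S_-\succeq0$, not both zero, such that $\tr(S_+X)+\tr(S_-Y)\leq0$ on this subspace. An affine function that is bounded above is constant. Independence of $\eta$ means that $R=S_+-S_-$ is an algebraic curvature operator. Independence of $\sigma$ means that $\Ric(S_++S_-)$ is a multiple of the identity, by \eqref{eq:adjoint}. Setting $\eta=0$ and $\sigma=0$, we obtain
\[
\langle K_p(R)\omega,\omega\rangle+2\tr S_-+t\tr(S_++S_-)\leq0,
\]
which contradicts Proposition~\ref{prop:dominated}.

For the resulting pairs, $\tr X+\tr Y=(2+2t)\binom n2$, because $\tr\tilde\sigma=0$. So $X$ and $Y$ remain bounded as $t\to0$, and hence so do $\tilde\sigma$ and $\hat\eta$. A subsequential limit has the desired properties.
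\end{proof}

\section{Examples and sharpness}\label{sec:examples}

That the factor $2$ cannot be lowered in \cite[Conj.~A]{wink} was observed there. The following shows that it is also attained by balanced operators in arbitrarily large degree.

\begin{proposition}\label{prop:sharp}
For each $\ell\geq1$, there is a balanced algebraic curvature operator $R$ on $\R^{4\ell}$, with exactly one negative eigenvalue, such that the smallest eigenvalue of $K_{2\ell}(R)$ is $-2\tr R_-$.
\end{proposition}

\begin{proof}
Let $m=2\ell$, and let $e_1,f_1,\dots,e_m,f_m$ be an orthonormal basis. The bivectors
\[
\textstyle\zeta_{ij}=\frac1{\sqrt2}(e_i\wedge e_j-f_i\wedge f_j),\quad i<j,\qquad\text{and}\qquad J=\frac1{\sqrt m}\sum_ie_i\wedge f_i
\]
are orthonormal. Set
\[
\textstyle R=\frac2m\sum\limits_{i<j}\zeta_{ij}\otimes\zeta_{ij}-J\otimes J .
\]
Since $\zeta_{ij}\wedge\zeta_{ij}=e_i\wedge f_i\wedge e_j\wedge f_j$, the identity \eqref{eq:bianchi1} holds. Moreover, $\tr R_-=1$ and $\Ric(|R|)=\big(\frac{m-1}m+\frac1m\big)\Id=\Id$.

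Identify $(\R^2)^{\otimes m}$ with the span of the forms $v_1\wedge\dots\wedge v_m$, where $v_i\in\operatorname{span}\{e_i,f_i\}$. After complexifying, let $X_i,Y_i,Z_i$ be the Pauli matrices acting on the $i$-th factor in the basis $e_i,f_i$. Write $X=\sum_iX_i$ and $Y=\sum_iY_i$. For a unit $\omega$ in this subspace, $|N(J)\omega|^2=\frac1m|Y\omega|^2$.

The operator $\sqrt2\,N(\zeta_{ij})$ annihilates $e_i\wedge e_j$ and $f_i\wedge f_j$. It maps $e_i\wedge f_j$ and $f_i\wedge e_j$ to one and the same form, $\pm(e_i\wedge f_i+e_j\wedge f_j)$. Therefore,
\[
2\,|N(\zeta_{ij})\omega|^2=\big\langle(1+X_iX_j+Y_iY_j-Z_iZ_j)\,\omega,\omega\big\rangle .
\]
If $\omega$ is a symmetric tensor, then $(X_iX_j+Y_iY_j+Z_iZ_j)\omega=\omega$, so the right-hand side is $2\langle(X_iX_j+Y_iY_j)\omega,\omega\rangle$. Summing over $i<j$,
\[
\langle K_m(R)\omega,\omega\rangle=\tfrac1m\big(|X\omega|^2+|Y\omega|^2-2m\big)-\tfrac1m|Y\omega|^2=\tfrac1m|X\omega|^2-2 .
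\]
The symmetrization of $(e+f)^{\otimes\ell}\otimes(e-f)^{\otimes\ell}$ is nonzero and annihilated by $X$, so the value $-2$ is attained. It is the smallest eigenvalue by Theorem~\ref{thm:A}.
\end{proof}

Finally, we show that the right-hand side of \eqref{eq:abs} cannot be replaced with any fixed multiple of $\tr|R|$. Thus, a proof of the full conjectures cannot rely on estimating $\tr(|R|\,\cP_\omega)$ alone, and has to take into account the signs of the eigenvalues of $R$.

\begin{example}
For any $\xi\in\wedge^2V$, the formula $E_\xi(x\wedge y)=\xi x\wedge\xi y+2\langle\xi,x\wedge y\rangle\,\xi$ defines an algebraic curvature operator. Let $V=\R^2\oplus\R^{2q}$, with $q$ even, let $J_1$ and $J_2$ be the K\"ahler forms of the two summands, and set $R=\frac12(E_{J_1+J_2}-E_{J_1-J_2})$. The nonzero eigenvalues of $R$ are $\pm2\sqrt q$ on $\operatorname{span}\{J_1,J_2\}$ and $\pm1$ on $\R^2\wedge\R^{2q}$, so $\tr|R|=4q+4\sqrt q$.

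Let $\omega$ be the unit form proportional to the $\frac q2$-th exterior power of $J_2$. Then $|\varepsilon(J_2)\omega|^2=|\iota(J_2)\omega|^2=\frac q2\big(\frac q2+1\big)$ and $|J_2|^2=q$. Hence, $\tr(|R|\,\cP_\omega)\geq q^{3/2}$.
\end{example}

\end{document}
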